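# The critical $O(n)$ model on trees, a two-point maximum principle and nonlinear capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pemantle and Peres showed that the Ising model on a tree, with interactions bounded above and below, has a unique Gibbs state exactly when an $L^3$ capacity vanishes. We extend this criterion to the spin $O(n)$ model for every $n$, on any locally finite tree with interactions bounded above. On finite trees, the magnetization at the root is determined up to constant factors. In particular, phase transition and robust phase transition coincide for the rotor and Heisenberg models, even at the critical temperature. This proves a conjecture of Pemantle and Steif. For the Ising model we also give a criterion valid for arbitrary positive interactions. The main tool is a sharp contraction inequality for log-Lipschitz densities on the sphere.

## 1. Introduction

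Let $T$ be a finite tree with root $o$. We write $|v|$ for the depth of a vertex $v$, $v\to w$ when $w$ is a child of $v$, and $y\le v$ when $y$ lies on the path from $o$ to $v$. Let $S$ be the unit sphere of $\mathbb R^n$, with uniform probability measure $dz$. The edge joining $w\ne o$ to its parent carries an interaction strength $J_w>0$. At inverse temperature $\beta$, the $O(n)$ model gives a configuration $\eta\in S^{V(T)}$ the weight

$$W(\eta)=\prod_{v\to w}\exp\big(\beta J_w\,\eta(v)\cdot\eta(w)\big).$$

The cases $n=1,2,3$ are the Ising, rotor and classical Heisenberg models. Except in Theorem 2.5 and its proof, we assume that $n\ge2$ and that, for some finite $B$,

$$0<\beta J_v\le B\qquad\text{for all }v\ne o. \tag{1.1}$$

Neither a bound on the degrees nor a positive lower bound on the interactions is required. Our goal is to decide exactly when spins fixed on a distant boundary can influence the root.

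## 2. Main results

For a finite tree, $\partial T$ is the set of leaves other than $o$. Infinite trees are assumed to be locally finite and to have no such leaves, and $T^{(N)}$ is the truncation of $T$ at depth $N$.

Given edge resistances $R(e)$ and a nonnegative flow $\mu$ from the root, of total mass $|\mu|$, set

$$V(\mu)=\sup_\pi\sum_{e\in\pi}\big(\mu(e)R(e)\big)^2,\qquad \operatorname{cap}_3(T)=\sup\{|\mu|:V(\mu)\le1\}.$$

Here $\pi$ ranges over maximal paths from $o$. This is the $L^3$ capacity used by Pemantle and Peres (2010). Define

$$\Phi(r)=\int_S e^{rz_1}\,dz,\qquad \rho(r)=\frac{\Phi'(r)}{\Phi(r)},\qquad \theta_v=\rho(\beta J_v).$$

Thus $\rho$ is the Bessel ratio $I_{n/2}/I_{n/2-1}$. It equals $\tanh r$ for $n=1$ and $\coth r-1/r$ for $n=3$. Unless otherwise stated, the edge from $v$ to its parent has resistance

$$R_v=\prod_{o<y\le v}\theta_y^{-1}, \tag{2.1}$$

and $R_o=1$.

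For finite $T$ and $\xi:\partial T\to S$, let $\mathbf P^\xi$ be the measure with boundary spins $\xi$ and density proportional to $W$ in the other spins. Write $\mathbf E^\xi$ for its expectation. The *plus* boundary condition is $\xi\equiv(1,0,\dots,0)$. On $T^{(N)}$ we write $\mathbf P^{(N,\xi)}$ and $\mathbf P^{(N,+)}$. A *Gibbs state* on an infinite tree is a measure whose conditional law, given the spins at depths $N$ and beyond, is the corresponding $\mathbf P^{(N,\xi)}$ for every $N$.

*Continuous spins.* For the Ising model, Lyons (1989) found the critical temperature of a general tree. Pemantle and Peres (2010, Theorem 2.2) proved that, for interactions bounded above and below, the plus boundary loses its influence if and only if $\operatorname{cap}_3(T)=0$. Their method has been applied to random cluster models with $q\le2$ by Ayuso Ventura and Berger (2024). An $L^3$ criterion for four-state Potts reconstruction appears in OpenAI (2026).

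For $n\ge2$, Pemantle and Steif (1999) determined the threshold for *robust* phase transition, which is recalled below. They left the threshold for uniqueness of the Gibbs state as a conjecture, and their criterion does not cover the critical point. Our main result settles both matters.

**Theorem 2.1.** *Let $n\ge2$ and let $T$ be an infinite tree with interactions satisfying (1.1) and resistances (2.1). The following are equivalent:*

(i) *the $O(n)$ model on $T$ has a unique Gibbs state;*

(ii) $\mathbf E^{(N,+)}\eta(o)\to0$ *as* $N\to\infty$;

(iii) $\operatorname{cap}_3(T)=0$.

This follows from an estimate on finite trees. For $h:S\to\mathbb R$, put

$$\operatorname{Lip}(h)=\sup_{x\ne y}\frac{|h(x)-h(y)|}{|x-y|}.$$

It is essential that $|x-y|$ is the Euclidean distance, not the geodesic one.

**Theorem 2.2.** *There are constants $c,C>0$, depending only on $n$ and $B$, with the following property. Let $T$ be a finite tree with at least one edge, satisfying (1.1), and let $f_o^\xi$ be the density of $\eta(o)$ under $\mathbf P^\xi$. Then for every boundary condition $\xi$,*

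$$|\mathbf E^\xi\eta(o)|\le\operatorname{Lip}(\log f_o^\xi)\le C\operatorname{cap}_3(T), \tag{2.2}$$

*while for the plus boundary condition,*

$$|\mathbf E^+\eta(o)|\ge c\min\{1,\operatorname{cap}_3(T)\}. \tag{2.3}$$

*Robust phase transitions.* Suppose $J_v\equiv J$ and write $\theta=\rho(\beta J)$. A cutset is a finite set of vertices, not containing $o$, that meets each infinite path from $o$ exactly once. Put plus spins on a cutset, and weaken the interactions on the edges entering it to $J'\in(0,J]$. There is a *robust phase transition* if, for each $J'$, the density at the root stays bounded away from $1$ in the supremum norm, uniformly over cutsets.

Let $\operatorname{br}(T)$ be the branching number of Lyons (1990). For trees of bounded degree, Pemantle and Steif (1999) proved that a robust phase transition occurs if $\theta\operatorname{br}(T)>1$ and does not occur if $\theta\operatorname{br}(T)<1$. Their Conjecture 1.9 asserts that the Gibbs state is unique in the second case. They showed that the analogous assertion fails for Potts models with $q\ge3$. Külske and Schriever (2017), who record the conjecture as open, found that it also fails for some generalized clock models.

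**Corollary 2.3.** *For constant interactions, the $O(n)$ model has multiple Gibbs states if and only if it has a robust phase transition. The Gibbs state is unique if $\theta\operatorname{br}(T)<1$ and is not unique if $\theta\operatorname{br}(T)>1$.*

The equivalence of (i) and (ii) in Theorem 2.1 also gives the tree case of Conjecture 1.5 of Pemantle and Steif, that plus boundary conditions detect any symmetry breaking. They proved this on trees for $n=2$. For $n=2$, the strictly subcritical case can also be approached through the correlation inequality of Lieb (1980) and Rivasseau (1980). Our argument uses no inequality of that kind.

**Corollary 2.4.** *Suppose $J_v\equiv J$ and $T$ is spherically symmetric, with $|T_k|$ vertices at depth $k$. Then, with constants depending only on $n$ and $B$,*

$$\sup_\xi|\mathbf E^{(N,\xi)}\eta(o)|\asymp|\mathbf E^{(N,+)}\eta(o)|\asymp\Big(1+\sum_{k=1}^N\theta^{-2k}|T_k|^{-2}\Big)^{-1/2}.$$

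*In particular, if $|T_k|\asymp\theta^{-k}k^\alpha$, then uniqueness holds exactly when $\alpha\le1/2$.*

On the $d$-ary tree with $d\ge2$, the critical point is therefore given by $d\rho(\beta_cJ)=1$. At $\beta_c$ the Gibbs state is unique and the plus magnetization has order $N^{-1/2}$. Just above $\beta_c$, its limit points have order $(\beta-\beta_c)^{1/2}$.

*Unbounded interactions.* Pemantle and Peres (2010, Section 4) showed by example that their Ising criterion fails when the interactions are unbounded. A change of resistances repairs it. A similar factor $1-\theta^2$ appears in the resistances used by Evans et al. (2000) for the free boundary.

**Theorem 2.5.** *Let $n=1$ and let the $J_v$ be arbitrary positive numbers. Let $\operatorname{cap}_3^*$ be the capacity for the resistances $(1-\theta_v^2)^{1/2}R_v$. On a finite tree,*

$$\operatorname{arsinh}\operatorname{cap}_3^*(T)\le\operatorname{artanh}\mathbf E^+\eta(o)\le\frac\pi2\operatorname{cap}_3^*(T).$$

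*On an infinite tree, the Gibbs state is unique if and only if $\operatorname{cap}_3^*(T)=0$.*

*Recursions for the Lipschitz constant.* When $n\ge2$, the tree recursion acts on densities on $S$ and does not reduce to a recursion for one real number. We show that the Lipschitz constant of the log-density is nevertheless a subsolution of a concave scalar recursion, with the exact linear coefficient $\theta_v$ and a cubic correction. Under plus boundary conditions, the magnetization provides a matching supersolution.

Section 3 sets up the recursions. Section 4 proves (2.2) and contains the main new argument. Section 5 proves (2.3) and deduces Theorem 2.1 and the corollaries. Section 6 proves Theorem 2.5, and Section 7 lists some open questions.

## 3. Recursions on trees and capacity

Let $T(v)$ be the subtree formed by $v$ and its descendants, with resistances inherited from $T$. For $\kappa>0$, define the increasing function

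$$G_\kappa(x)=\frac{x}{\sqrt{1+\kappa^2x^2}},\qquad G_\kappa(\infty)=\frac1\kappa.$$

The following is the comparison principle of Pemantle and Peres (2010, Lemma 3.1 and Theorem 3.2), with edge weights $\delta_w$ added. Until Section 6 we take $\delta_w\equiv1$.

**Lemma 3.1.** *Let $T$ be finite, with resistances $\delta_wR_w$, where $\delta_w>0$. Suppose that $x_v\in[0,\infty]$, that $x_v=\infty$ on $\partial T$, and that*

$$x_v\le\sum_{v\to w}\theta_wG_{\kappa\delta_w}(x_w)\qquad(v\notin\partial T).$$

*Then $x_o\le\operatorname{cap}_3(T)/\kappa$. The same statement holds with both inequalities reversed.*

*Proof.* Capacities add when trees are joined at their roots. Adding an edge of resistance $R$ above the root increases $V(\mu)$ by $R^2|\mu|^2$, so it increases $\operatorname{cap}_3^{-2}$ by $R^2$. Hence the numbers $c_v=R_v\operatorname{cap}_3(T(v))$, with $c_v=\infty$ on $\partial T$, satisfy

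$$c_v=\sum_{v\to w}\theta_wG_{\delta_w}(c_w).$$

So $c_v/\kappa$ satisfies the hypothesis with equality. Both claims follow by induction from the leaves. □

For infinite $T$, we have $\operatorname{cap}_3(T^{(N)})\downarrow\operatorname{cap}_3(T)$. Indeed, the constraint $V\le1$ is preserved when a flow is restricted, and also under subsequential limits of flows on $T^{(N)}$. Moreover, $\operatorname{cap}_3(T)=0$ implies $\operatorname{cap}_3(T(v))=0$ for every $v$, because a flow on $T(v)$ with finite $V$ extends to such a flow on $T$.

Now let $T$ be finite and fix a boundary condition $\xi$. Let $\nu_v$ be the law of $\eta(v)$ in the model on $T(v)$. At a leaf this is the point mass at $\xi(v)$. Elsewhere it has a smooth positive density $f_v$. Set

$$K_b(x,z)=\frac{e^{b\,x\cdot z}}{\Phi(b)},\qquad K_b\nu(x)=\int K_b(x,z)\,\nu(dz),$$

and write $K_bf$ when $\nu=f\,dz$. Integrating over the subtrees of the children of $v$ gives the standard recursion

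$$f_v\ \propto\ \prod_{v\to w}K_{\beta J_w}\nu_w. \tag{3.1}$$

We also need some properties of $\rho$. It is smooth and odd, and it tends to $1$ at infinity. Its derivative is a variance, so $\rho'>0$. Put

$$g(r)=\rho(r)/r,\qquad g(0)=1/n.$$

Bessel's equation $\Phi''+(n-1)\Phi'/r=\Phi$ gives $rg'+ng+\rho^2=1$. Differentiating,

$$g''+\frac{n+1}{r}\,g'=-2g\rho'. \tag{3.2}$$

Therefore

$$-g'(r)=2r^{-n-1}\int_0^r\tau^{n+1}g(\tau)\rho'(\tau)\,d\tau.$$

It follows that $g$ is decreasing on $[0,\infty)$ with $0<g\le1$. It also follows that for each $r_0$ there is a $c_0>0$ with

$$\rho'(r)\ge2c_0,\qquad -g'(r)\ge2c_0r\qquad(0\le r\le r_0). \tag{3.3}$$

## 4. Arbitrary boundary conditions

The upper bound rests on the following inequalities.

**Theorem 4.1.** *Let $h:S\to\mathbb R$ satisfy $\operatorname{Lip}(h)\le L<\infty$.*

(a) *For every $b>0$,*
$$\operatorname{Lip}(\log K_be^h)\le\rho(b)L.$$

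(b) *There is a $\kappa=\kappa(n,B)>0$ such that, for $0<b\le B$,*
$$\operatorname{Lip}(\log K_be^h)\le\rho(b)G_\kappa(L)\qquad\text{and}\qquad b\le\rho(b)G_\kappa(\infty).$$

The factor $\rho(b)$ is optimal, as one sees from $h(z)=Lz_1$ with $L\to0$.

*Proof of (2.2).* Put $x_v=\operatorname{Lip}(\log f_v)$ off $\partial T$, and $x_v=\infty$ on $\partial T$. At a leaf $w$, the function $\log K_{\beta J_w}\nu_w$ has Lipschitz constant $\beta J_w$. Since $\operatorname{Lip}$ is a seminorm that vanishes on constants, (3.1) and Theorem 4.1(b) give

$$x_v\le\sum_{v\to w}\theta_wG_\kappa(x_w).$$

By Lemma 3.1, $x_o\le\operatorname{cap}_3(T)/\kappa$.

Next, $|\log f_o(z)-\log f_o(-z)|\le2x_o$, so

$$|f_o(z)-f_o(-z)|\le\tanh(x_o)\,\big(f_o(z)+f_o(-z)\big).$$

Pairing $z$ with $-z$ yields $|\int zf_o(z)\,dz|\le\tanh x_o\le x_o$. □

The rest of this section proves Theorem 4.1. We may assume $L>0$. For $\zeta\in\mathbb R^n$, define

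$$F(\zeta)=\log\int_Se^{\zeta\cdot z+h(z)}\,dz,$$

so that $\log K_be^h(x)=F(bx)-\log\Phi(b)$. Because $|z|=1$, we have $\Delta e^F=e^F$, and $\nabla F$ is an average of unit vectors. Hence

$$\Delta F+|\nabla F|^2=1,\qquad|\nabla F|\le1. \tag{4.1}$$

We compare the values of $F$ at two points by a maximum principle. This technique is well known for moduli of continuity; see Andrews and Clutterbuck (2013). Its second-order step is the analytic form of the reflection coupling of Lindvall and Rogers (1986). On spheres centered at the origin, the technique leaves an uncontrolled term coming from $|\nabla F|^2$. The additional idea here is to maximize over the center of the sphere as well.

Let $\omega(r,t,\lambda)$ be smooth on $(0,\infty)^3$. For $u,p,q\in\mathbb R^n$ with $|p|=|q|$, write

$$r=|p|,\qquad t=\tfrac12|p-q|,\qquad\lambda=L+|u|,$$

and consider

$$D(u,p,q)=F(u+p)-F(u+q)-2\omega(r,t,\lambda).$$

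Define the operators

$$\mathcal A\omega=\omega_{rr}+\frac{n-1}r\omega_r+\frac{2t}r\omega_{rt}+\omega_{tt},\qquad\mathcal E\omega=r\omega_r+t\omega_t.$$

For a unit vector $\mathbf e$, these are $\Delta$ and $\zeta\cdot\nabla$ applied to the function $\zeta\mapsto\omega(|\zeta|,\mathbf e\cdot\zeta,\lambda)$. In particular, for a function $\gamma(r)$,

$$\mathcal A(t\gamma)=t\Big(\gamma''+\frac{n+1}r\gamma'\Big),\qquad\mathcal E(t\gamma)=t\,(r\gamma)'. \tag{4.2}$$

**Lemma 4.2.** *Suppose that $D$ has a local maximum, subject to $|p|=|q|$, at a point with $p\ne q$. Then there is a real number $\alpha$ such that, at this point,*

$$\alpha^2t^2+(r^2-t^2)\frac{\omega_r^2}{r^2}\le\omega_\lambda^2 \tag{4.3}$$

*and*

$$\mathcal A\omega+2\alpha\,\mathcal E\omega\ge0. \tag{4.4}$$

*Proof.* Let $\mathbf e=(p-q)/(2t)$. Then $p=t\mathbf e+p_\perp$ and $q=-t\mathbf e+p_\perp$, where $p_\perp\perp\mathbf e$ and $|p_\perp|^2=r^2-t^2$. Write $X=\nabla F(u+p)$ and $Y=\nabla F(u+q)$.

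Varying $p$ and $q$ separately on the sphere of radius $r$ shows that

$$X=\omega_t\mathbf e+\alpha_1p,\qquad Y=\omega_t\mathbf e+\alpha_2q$$

for some real $\alpha_1,\alpha_2$. Dilating $p$ and $q$ together gives $p\cdot X-q\cdot Y=2\mathcal E\omega$, that is, $\alpha_1-\alpha_2=2\omega_r/r$. With $\alpha=(\alpha_1+\alpha_2)/2$, we obtain

$$X-Y=2\alpha t\,\mathbf e+\frac{2\omega_r}r\,p_\perp,\qquad X+Y=2\Big(\omega_t+\frac{t\omega_r}r\Big)\mathbf e+2\alpha\,p_\perp. \tag{4.5}$$

Now vary $u$. Since $\lambda$ is a $1$-Lipschitz function of $u$, maximality gives $|X-Y|\le2|\omega_\lambda|$, also when $u=0$. By (4.5), this is (4.3).

Finally, let $\sigma$ be the reflection in $\mathbf e^\perp$. The function

$$\zeta\mapsto F(u+\zeta)-F(u+\sigma\zeta)-2\omega(|\zeta|,\mathbf e\cdot\zeta,\lambda)$$

equals $D(u,\zeta,\sigma\zeta)$ near $p$, so it has a local maximum at $p$. Its Laplacian there is nonpositive. Using (4.1) and then (4.5),

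$$2\mathcal A\omega\ge\Delta F(u+p)-\Delta F(u+q)=-(X-Y)\cdot(X+Y)=-4\alpha\,\mathcal E\omega.$$

This is (4.4). □

*Proof of Theorem 4.1(a).* We show that for all $u$, and all $p,q$ with $|p|=|q|=r$,

$$F(u+p)-F(u+q)\le2t\lambda\,g(r). \tag{4.6}$$

Part (a) is the case $u=0$, $r=b$.

We begin with two crude bounds, valid for $r>0$:

$$F(u+p)-F(u+q)\le2t\min\{1,\lambda/r\}. \tag{4.7}$$

The first follows from $|\nabla F|\le1$. For the second, let $O$ be a rotation with $Oq=p$ that acts in a two-dimensional subspace containing $p$ and $q$. Then $|Oz-z|\le2t/r$ on $S$. The function $h_u(z)=h(z)+u\cdot z$ is $\lambda$-Lipschitz, so

$$e^{F(u+p)}=\int e^{q\cdot z+h_u(Oz)}\,dz\le e^{2t\lambda/r}\,e^{F(u+q)}.$$

Fix $k>1$ and take

$$\omega=\lambda t\,\gamma(r),\qquad\gamma(r)=k^3g(k^2r).$$

Then $D$ is continuous on $\{|p|=|q|\}$ and vanishes when $p=q$. By (4.7), the inequality $D>0$ forces both $k\rho(k^2r)<1$ and $\lambda\gamma(r)<1$. The first condition bounds $r$, and the second then bounds $|u|$. So if $D$ is positive somewhere, it attains a positive maximum, at a point with $p\ne q$.

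At that point, (4.3) gives $\alpha\le\gamma(r)$. By (4.2) and (3.2),

$$\mathcal A\omega=-2\lambda t\,k^7(g\rho')(k^2r),\qquad\mathcal E\omega=\lambda t\,k^3\rho'(k^2r)>0.$$

Hence

$$\mathcal A\omega+2\alpha\,\mathcal E\omega\le2\lambda t\,(k^6-k^7)\,(g\rho')(k^2r)<0,$$

contradicting (4.4). Thus $D\le0$ everywhere. Letting $k\downarrow1$ proves (4.6). □

This argument discarded the second term of (4.3). That term produces the cubic correction in part (b), except for antipodal pairs, where $t=r$ and the term vanishes. The next comparison function is designed to be a strict supersolution at those pairs.

*Proof of Theorem 4.1(b).* Put $r_0=B+1$ and $\lambda_0=2/g(r_0)$, and take $c_0$ from (3.3). All constants below depend only on $n$ and $B$.

*Step 1: the correction term.* For $0<t\le r\le r_0$, set

$$s=r^2-t^2,\qquad a(r)=(r_0^2-r^2)^2,\qquad P(r,t)=a(r)(1+Ms),$$

where $M>0$ is to be chosen. In the variable $\zeta$, the quantity $s$ is the squared distance to the axis $\mathbb R\mathbf e$, so $\Delta s=2(n-1)$. The product rule and (4.2) give

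$$Q:=t^{-1}(\mathcal A+2g\mathcal E)(tP)=Q_0(r)+2M(n-1)\,a(r)+Ms\,Q_1(r),$$

where

$$Q_0=a''+\frac{n+1}ra'+2g\,(a+ra'),\qquad Q_1=Q_0+\frac{4a'}r+4ga.$$

Both $Q_0$ and $Q_1$ extend continuously to $[0,r_0]$. We have $Q_0(r_0)=8r_0^2>0$, and $a>0$ on $[0,r_0)$. Since $n\ge2$, we can fix $M$ so that $Q_0+2M(n-1)a>0$ on all of $[0,r_0]$. Then for some $C_1>0$,

$$Q>-C_1s, \tag{4.8}$$

and the inequality is strict even when $s=0$.

*Step 2: the comparison function.* Take

$$\omega=t\big(\lambda g(r)-\varepsilon\lambda^3P(r,t)\big).$$

By (3.2) and (4.2), $(\mathcal A+2g\mathcal E)(tg)=0$. Therefore

$$(\mathcal A+2g\mathcal E)\omega=-\varepsilon\lambda^3tQ. \tag{4.9}$$

The functions $P$, $P_r/r$ and $\mathcal E(tP)/t$ are polynomials in $r$ and $t$, and $P\ge0$ for $t\le r$. By (3.3), we may therefore fix $\varepsilon>0$ so small that, for $0<t\le r\le r_0$ and $0<\lambda\le\lambda_0$,

$$\omega\ge\tfrac12\lambda tg,\qquad0\le\omega_\lambda\le tg,\qquad\mathcal E\omega\ge c_0\lambda t,\qquad-\omega_r\ge c_0\lambda tr. \tag{4.10}$$

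We also require that $\varepsilon C_1\le c_0^3$ and $\varepsilon\lambda_0^2\le3$.

*Step 3: the maximum principle.* Suppose $L\le\lambda_0$. We claim that $D\le0$ on the compact set

$$\{(u,p,q):|p|=|q|\le r_0,\ L+|u|\le\lambda_0\}.$$

This is clear when $p=q$. When $r=r_0$ it follows from (4.6), because $P=0$ there. When $\lambda=\lambda_0$ it follows from (4.7), because then $\omega\ge t$. A positive maximum would therefore be a local maximum to which Lemma 4.2 applies.

At such a point, (4.3) and (4.10) give $\alpha^2\le g^2-c_0^2\lambda^2s$. Since $g\le1$, this implies

$$\alpha\le g-\tfrac12c_0^2\lambda^2s.$$

Combining this with (4.8)–(4.10),

$$\mathcal A\omega+2\alpha\,\mathcal E\omega\le-\varepsilon\lambda^3tQ-c_0^3\lambda^3ts<\lambda^3ts\,(\varepsilon C_1-c_0^3)\le0.$$

This contradicts (4.4) and proves the claim.

*Step 4: conclusion.* Let $\kappa=\sqrt\varepsilon$ and $0<b\le B$. If $L\le\lambda_0$, apply Step 3 with $u=0$ and $r=b$. Since $P\ge1$ there and $b\ge\rho(b)$,

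$$\operatorname{Lip}(\log K_be^h)\le\rho(b)L-\varepsilon bL^3\le\rho(b)L(1-\varepsilon L^2)\le\rho(b)G_\kappa(L).$$

If $\lambda_0\le L\le\infty$, then

$$G_\kappa(L)\ge G_\kappa(\lambda_0)\ge\lambda_0/2\ge1/g(b),$$

so $\rho(b)G_\kappa(L)\ge b$. The bound $\operatorname{Lip}(\log K_be^h)\le b$ always holds by (4.1), so both assertions of (b) follow. □

## 5. Plus boundary conditions

Under plus boundary conditions, each $f_v$ depends only on $z_1$. As in Pemantle and Steif (1999), we use the monotonicity and positive definiteness of these densities. To reach the critical case, we need the relative error in the linearized recursion to be quadratic, uniformly in the degree.

Identify a continuous function $\phi$ on $[-1,1]$ with the function $z\mapsto\phi(z_1)$ on $S$. Call $\phi$ *positive definite* if $\phi(x\cdot y)$ is a positive semidefinite kernel on $S$. The functions $z_1$ and $e^{bz_1}$, for $b>0$, are positive definite. By Schur's theorem, so are products of positive definite functions.

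The constants are eigenfunctions of the kernel $\phi(x\cdot y)$, with eigenvalue $\int\phi\,dz$. So if $\phi$ is positive definite, then $\int\phi\,dz\ge0$ and $\phi-\int\phi\,dz$ is positive definite.

Write

$$m_v=\int z_1\,\nu_v(dz),\qquad\psi_w=K_{\beta J_w}\nu_w-1.$$

Since $\int xK_b(x,z)\,dx=\rho(b)z$, we have

$$\int\psi_w\,dz=0,\qquad\int z_1\psi_w\,dz=\theta_wm_w. \tag{5.1}$$

**Lemma 5.1.** *Each $\psi_w$ is positive definite and nondecreasing in $z_1$. Moreover, $\|\psi_w\|_\infty\le A\,\theta_wm_w$ for a constant $A=A(n,B)$.*

*Proof of (2.3).* Put $x_v=\sum_{v\to w}\theta_wm_w$ off $\partial T$, and $x_v=\infty$ on $\partial T$. Each summand lies in $[0,1]$.

Fix $v\notin\partial T$. Let $I$ be a set of children of $v$ for which $x_I:=\sum_{w\in I}\theta_wm_w\le2$, and let $\Pi_I=\prod_{w\in I}(1+\psi_w)$. Every term in the expansion of $z_1\Pi_I$ is positive definite, so it has nonnegative integral. Keeping only the terms linear in the $\psi_w$ gives

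$$\int z_1\Pi_I\,dz\ge x_I.$$

In the expansion of $\Pi_I$ itself, the linear terms integrate to zero. By Lemma 5.1,

$$\int\Pi_I\,dz\le e^{Ax_I}-Ax_I\le1+A'x_I^2,\qquad A'=A^2e^{2A}.$$

The product of the remaining factors in (3.1) is positive and nondecreasing in $z_1$. By Chebyshev's association inequality, including it can only increase the mean of $z_1$. Thus

$$m_v\ge\frac{x_I}{1+A'x_I^2}. \tag{5.2}$$

Let $\kappa'=1+4A'$. If $x_v\le1$, take $I$ to be the set of all children. Since $(1+A'x_v^2)^2\le1+\kappa'^2x_v^2$, we get $m_v\ge G_{\kappa'}(x_v)$. If $x_v>1$, choose $I$ with $1\le x_I\le2$. Then (5.2) gives $m_v\ge1/\kappa'\ge G_{\kappa'}(x_v)$. The inequality $m_v\ge G_{\kappa'}(x_v)$ also holds at leaves, where $m_v=1$. Hence

$$x_v\ge\sum_{v\to w}\theta_wG_{\kappa'}(x_w)\qquad(v\notin\partial T).$$

Lemma 3.1 gives $x_o\ge\operatorname{cap}_3(T)/\kappa'$, and so

$$m_o\ge G_{\kappa'}(x_o)\ge\frac1{\kappa'}\cdot\frac{\operatorname{cap}_3(T)}{\sqrt{1+\operatorname{cap}_3(T)^2}}.$$

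This proves (2.3). □

*Proof of Lemma 5.1.* Consider the class of positive, nondecreasing, positive definite functions. It contains $e^{bz_1}$ and is closed under products. By (3.1), the first assertion follows once we show that $K_b$ preserves this class.

Let $\phi$ belong to the class. By orthogonal invariance,

$$\int K_b(x,z)\,\phi(z\cdot y)\,dz=(K_b\phi)(x\cdot y).$$

This kernel is symmetric, and it represents a product of two positive semidefinite operators. The two operators therefore commute, and their product is positive semidefinite.

For monotonicity, suppose $x_1>y_1$. Let $\sigma$ be the reflection exchanging $x$ and $y$, and let $H=\{z:z\cdot(x-y)>0\}$. On $H$ we have $z_1\ge(\sigma z)_1$, so

$$K_b\phi(x)-K_b\phi(y)=\int_H\big(K_b(x,z)-K_b(y,z)\big)\big(\phi(z)-\phi(\sigma z)\big)\,dz\ge0.$$

For the norm bound, put $b=\beta J_w$ and $\tau=\int|z_1|\,dz\le1$. Since $\Phi(b)\ge1$ and $K_b(x,\cdot)$ has mean $1$, we have $|K_b-1|\le2\sinh b$.

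Suppose $w$ is not a leaf, and let $f_w^0$ be the value of $f_w$ on the equator $z_1=0$. Chebyshev's inequality on each hemisphere gives

$$m_w=\int|z_1|\,|f_w-f_w^0|\,dz\ge\tau\int|f_w-f_w^0|\,dz.$$

Since $\psi_w(x)=\int(K_b(x,z)-1)(f_w(z)-f_w^0)\,dz$, we obtain

$$\|\psi_w\|_\infty\le\frac{2\sinh b}{\tau}\,m_w.$$

This bound also holds at a leaf, where $m_w=1$. Finally, $\sinh b/\rho(b)$ is bounded on $(0,B]$. □

Theorem 2.2 is now proved.

*Proof of Theorem 2.1.* Assume (iii), and fix a vertex $v$. Then $\operatorname{cap}_3(T(v))=0$. The resistances (2.1) for the tree rooted at $v$ are a constant multiple of the inherited ones. So (2.2) shows that

$$\sup_\xi\operatorname{Lip}\big(\log f_v^{(N,\xi)}\big)\to0.$$

These are probability densities, so $f_v^{(N,\xi)}(z)\to1$ uniformly in $z$ and $\xi$.

For $k<N$, the marginal of $\mathbf P^{(N,\xi)}$ on $T^{(k)}$ has density proportional to

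$$W(\eta)\prod_{|v|=k}f_v^{(N,\xi)}(\eta(v)),$$

where $W$ is the weight on $T^{(k)}$. As $N\to\infty$, this marginal converges, uniformly in $\xi$, to the measure with density proportional to $W$. Every Gibbs state therefore has that marginal on $T^{(k)}$, which proves (i).

Assume (i). The unique Gibbs state is invariant under $\eta\mapsto-\eta$. Every subsequential limit of $\mathbf P^{(N,+)}$ is a Gibbs state, so (ii) follows by compactness.

Finally, (ii) implies (iii) by (2.3), since $\operatorname{cap}_3(T^{(N)})\ge\operatorname{cap}_3(T)$. □

*Proof of Corollary 2.3.* Suppose there are multiple Gibbs states, so that $\operatorname{cap}_3(T)>0$. Truncate $T$ at a cutset and weaken the last edges to $J'$. Each resistance grows by a factor of at most $\theta/\rho(\beta J')$. The resulting finite tree thus has capacity at least $\operatorname{cap}_3(T)\rho(\beta J')/\theta$. Since $\|f_o-1\|_\infty\ge m_o$, (2.3) gives a robust phase transition. Conversely, if $\operatorname{cap}_3(T)=0$, then (2.2) applied to $T^{(N)}$ rules one out.

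Recall that $\operatorname{br}(T)$ is the supremum of those $\lambda$ for which some nonzero flow satisfies $\mu(e)\le\lambda^{-|e|}$, where $|e|$ is the depth of the edge $e$. The constraint $V(\mu)\le1$ forces $\mu(e)\le\theta^{|e|}$, so the capacity vanishes if $\theta\operatorname{br}(T)<1$. If $\theta\operatorname{br}(T)>1$, there is such a flow with $\lambda\theta>1$. It has $V(\mu)<\infty$, so the capacity is positive. □

*Proof of Corollary 2.4.* The series and parallel rules in the proof of Lemma 3.1 give

$$\operatorname{cap}_3(T^{(N)})^{-2}=\sum_{k=1}^N\theta^{-2k}|T_k|^{-2}.$$

Now apply Theorems 2.1 and 2.2, together with the bound $|\mathbf E^\xi\eta(o)|\le1$. □

## 6. The Ising model with unbounded interactions

*Proof of Theorem 2.5.* Let $\delta_w=(1-\theta_w^2)^{1/2}$. Under plus boundary conditions, put $x_v=\operatorname{artanh}m_v$, which is infinite on $\partial T$. For $n=1$, the recursion (3.1) reads

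$$x_v=\sum_{v\to w}\varphi_w(x_w),\qquad\varphi_w(x)=\operatorname{artanh}(\theta_w\tanh x).$$

A direct calculation gives

$$\sinh\varphi_w(x)=\theta_wG_{\delta_w}(\sinh x).$$

Since $\sinh$ is superadditive on $[0,\infty)$, the numbers $\sinh x_v$ satisfy the reversed hypothesis of Lemma 3.1 with $\kappa=1$. Thus $\sinh x_o\ge\operatorname{cap}_3^*(T)$.

For the upper bound, note that

$$\varphi_w'(x)=\frac{\theta_w}{1+\delta_w^2\sinh^2x}\le\frac{\theta_w}{1+\delta_w^2x^2},$$

so $\varphi_w(x)\le\theta_w\delta_w^{-1}\arctan(\delta_wx)$. The function

$$\csc^2y-y^{-2}=\sum_{k\ne0}(y-k\pi)^{-2}$$

is even and convex on $(-\pi,\pi)$. On $(0,\pi/2]$ it is therefore at most its value $1-4/\pi^2$ at $\pi/2$. Taking $y=\arctan x$, this says that $\arctan x\le G_{2/\pi}(x)$. Hence

$$\varphi_w(x)\le\theta_wG_{2\delta_w/\pi}(x),$$

and Lemma 3.1 gives $x_o\le\frac\pi2\operatorname{cap}_3^*(T)$.

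Each $\varphi_w$ is odd and increasing, so under any other boundary condition $|x_v|$ is at most its value under the plus boundary condition. The statement for infinite trees now follows as in the proof of Theorem 2.1. □

## 7. Concluding remarks

Theorem 4.1(a) holds for every $b$, but the constants in Theorem 4.1(b) and Lemma 5.1 depend on $B$. We do not know whether the resistances of Theorem 2.5 give the correct criterion for $n\ge2$ when the interactions are unbounded.

Pemantle and Peres (2010) also proved $L^2$ capacity criteria for the Ising model with free and spin-glass boundary conditions. Their analogues for $n\ge2$ are not addressed here. A proof along the present lines would need an averaged form of Theorem 4.1, with linear coefficient $\rho(b)^2$.
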